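\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\e}{\mathrm{e}}

\title{Reality of the eigenvalues for self-similar wave maps and Yang--Mills fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stability of the explicit self-similar blowup of equivariant wave maps and
Yang--Mills fields is governed by a non-self-adjoint eigenvalue problem. In 2005
Bizo\'n found numerically that its eigenvalues are real, and asked why. We prove
that they are all real, for both equations and in every supercritical dimension,
by identifying them with the spectrum of a self-adjoint block Jacobi matrix. We
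also obtain their asymptotics, their limits in large dimension, and a spectral
gap independent of the dimension.
\end{abstract}

\section{Introduction}

In \cite{biz05} Bizo\'n raised a spectral question about the formation of
singularities for the equation
\begin{equation}
\phi_{tt}=\phi_{rr}+\frac{d-1}{r}\phi_r-\frac{F(\phi)}{r^2}.
\end{equation}
The choice $F(\phi)=(d-1)\sin\phi\cos\phi$, which we call WM, describes
corotational wave maps from $\mathbf R^{1+d}$ to $S^d$. The choice
$F(\phi)=d\,\phi(1-\phi)(2-\phi)$, which we call YM, describes equivariant
Yang--Mills fields in $d+2$ space dimensions. Both are energy-supercritical for
$d\geq3$, which we assume throughout. Both have a solution $\phi_0(\rho)$, where
$\rho=r/(t_*-t)$, that blows up at time $t_*$:
\begin{align*}
\text{WM:}\quad&\phi_0=2\arctan(\rho/\sqrt b),&&b=d-2;\\
\text{YM:}\quad&\phi_0=\frac{2(1+s/d)\rho^2}{\rho^2+b},
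&&b=s+\frac{2(d-2)}3,\quad s=\sqrt{\frac{d(d-2)}3}.
\end{align*}
These were found in \cite{ts,biz02} for $d=3$ and in \cite{bb} in general, and
numerically they describe generic blowup. The function $(t_*-t)^{-\lambda}v(\rho)$
solves the equation linearised about $\phi_0$ when
\begin{equation}\label{eq:mode}
(1-\rho^2)v''+\Big(\frac{d-1}{\rho}-2(\lambda+1)\rho\Big)v'
-\lambda(\lambda+1)v-\frac{F'(\phi_0)}{\rho^2}v=0.
\end{equation}
One calls $\lambda\in\mathbf C$ an \emph{eigenvalue} if (\ref{eq:mode}) has a
non-zero solution in $C^\infty([0,1])$. The eigenvalue $1$ comes from shifting
$t_*$, and the others are the decay rates of the modes.

Bizo\'n computed twelve eigenvalues for WM with $d=3$ and found them all real. He
pointed out that deformations of the potential produce complex eigenvalues, and
asked whether reality is an accident. The same phenomenon was observed for YM by
Bizo\'n and Chmaj \cite{bc}, and in higher dimensions by Biernat and Bizo\'n
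\cite{bb}. For wave maps it is stated as a conjecture, for a family of profiles,
in \cite{bbm}. Sturm--Liouville theory does not explain it. The natural
self-adjoint form of (\ref{eq:mode}) detects only eigenvalues with
$\mathrm{Re}\,\lambda>(d-1)/2$, and there are none; see \cite{biz05,don,biz26}.

The strongest result on the location of the eigenvalues known to us is mode
stability: every eigenvalue other than $1$ has negative real part. After partial
results in \cite{dsa}, this was proved by Costin, Donninger, Glogi\'c, Huang and
Xia \cite{cdx,cdgh,cdg,glo}. It has since been extended to wave maps without
symmetry \cite{wkd,dm}. The proofs estimate explicit approximate solutions of a
recurrence relation, an approach described in \cite{don} as the only one known.
They leave open whether the eigenvalues in the left half-plane are real.

We answer Bizo\'n's question for the profiles $\phi_0$. Put $\ell=1$ for WM and
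$\ell=2$ for YM. We prove that, for every $d\geq3$, the eigenvalues are real and
form a sequence
\[
1=\lambda_0>-\tfrac14>\lambda_1(d)>\lambda_2(d)>\cdots.
\]
The numbers $\lambda_k(d)+k+\ell$ are bounded uniformly in $k$ and $d$, and tend
to zero as $k\to\infty$. Each $\lambda_k(d)$ converges as $d\to\infty$, and for WM
the limits are given by the energy levels of an asymmetric quantum Rabi model. No
step uses a computer or assumes mode stability.

The strategy is that of Weir \cite{weir} and Davies and Weir \cite{dw} for an
operator from fluid mechanics. One replaces the problem by a self-adjoint one with
the same eigenvalues and realises the resulting family on a single Hilbert space.
One then passes to the limit using Hilbert--Schmidt convergence of the inverses and
the min-max principle. They go from a three-term recurrence to a differential
operator, whereas we go in the opposite direction. The main new difficulty is that
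our recurrence is quadratic in $\lambda$.

In Section \ref{sec:rec} we remove the eigenvalue $1$ by a Darboux transformation,
as in \cite{dsa,cdgh,cdg,glo}, and pass to a recurrence by the change of variable
used in \cite{biz05}. In Section \ref{sec:sa} we show that the recurrence is the
eigenvalue equation of a self-adjoint operator on $l^2\oplus l^2$ (Theorems
\ref{thm:wm} and \ref{thm:ym}). The WM construction was suggested by the known
links between Heun's equation, non-commutative harmonic oscillators and Rabi models
\cite{och,rbw,nak}. Reality and the gap follow in Theorem \ref{thm:main}. We then
identify the limiting operator (Lemma \ref{lem:lim}) and treat the limits
$d\to\infty$ and $k\to\infty$ in Theorems \ref{thm:d} and \ref{thm:k}.

\section{Reduction to a recurrence relation}\label{sec:rec}

Throughout the paper $a=1+b$; note that $b\geq1$. Given parameters
$(j,\gamma,\theta,\kappa,\alpha)$, we write
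\begin{multline}\label{eq:L}
Lu=x(1-x)u''+\big(\gamma-(2\alpha+\theta+1)x\big)u'-\alpha(\alpha+\theta)u\\
+\Big(\frac{\kappa}{x+b}-\frac{j(j+1)ax}{(x+b)^2}\Big)u.
\end{multline}
This expression does not change if $(\theta,\alpha)$ is replaced by
$(-\theta,\alpha+\theta)$.

\begin{lemma}\label{lem:heun}
A number $\lambda$ is an eigenvalue if and only if $Lu=0$ has a non-zero solution
analytic on $[0,1]$, where $(j,\gamma,\theta,\kappa,\alpha)$ equals
\[
\Big(1,\frac d2+1,\frac12,2a,\frac{\lambda+1}2\Big)\ \text{for WM},\qquad
\Big(2,\frac d2+2,-\frac12,3(d+s),\frac{\lambda+3}2\Big)\ \text{for YM}.
\]
In both cases
\begin{equation}\label{eq:gauge}
\kappa=j\gamma+bj(j+\theta).
\end{equation}
\end{lemma}
\begin{proof}
Both endpoints are regular singular points of (\ref{eq:mode}), and the exponents
at $0$ are $\ell$ and $2-d-\ell$. By Frobenius' theorem a solution is smooth
exactly when $v=\rho^\ell u(\rho^2)$ with $u$ analytic on $[0,1]$. With $x=\rho^2$,
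equation (\ref{eq:mode}) becomes
\[
\Big(x\partial+\frac d2+\ell\Big)u'
-\Big(x\partial+\frac{\lambda+\ell}2\Big)
\Big(x\partial+\frac{\lambda+\ell+1}2\Big)u
+\frac{F'(0)-F'(\phi_0)}{4x}u=0.
\]
The last coefficient is $2ab(x+b)^{-2}$ for WM. For YM it is
$3(d+s)(x+b)^{-1}-6ax(x+b)^{-2}$, because $(d+s)^2=2ad$. Identity
(\ref{eq:gauge}) follows by inserting the values of $b$.
\end{proof}

\begin{definition}
We call $\lambda$ a \emph{reduced eigenvalue} if $Lu=0$ has a non-zero solution
analytic on $[0,1]$ for the parameters
\begin{equation}\label{eq:par}
\begin{array}{c|ccccc}
 &j&\gamma&\theta&\kappa&\alpha\\ \hline
\text{WM}&0&d/2+2&1/2&a&(\lambda+2)/2\\
\text{YM}&1&d/2+3&-3/2&b+d+2&(\lambda+5)/2
\end{array}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:darboux}
A number $\lambda\notin\{1,d-2\}$ is an eigenvalue if and only if it is a reduced
eigenvalue. The number $1$ is an eigenvalue, and $d-2$ is not one if $d>3$.
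\end{lemma}
\begin{proof}
Let $L$ have the parameters of Lemma \ref{lem:heun}, and let $\tilde L$ have the
parameters $(j-1,\gamma+1,\theta-1,\kappa-ja,\alpha+1)$. These are the ones in
(\ref{eq:par}), after the replacement
$(\theta,\alpha)\mapsto(-\theta,\alpha+\theta)$ in the case of WM. Put
\[
\nu=\alpha-j=\frac{\lambda-1}2,\qquad u_0=(x+b)^{-j},\qquad
\psi=\alpha+j+\theta-\frac{2jx}{x+b}.
\]
By (\ref{eq:gauge}) we have $Lu_0=-\nu\psi u_0$. Since
\[
\tilde L-L=(1-x)\partial-\alpha-\theta+\frac{ja(x-b)}{(x+b)^2},
\]
we also have $\tilde Lu_0=\big((1-x)\psi'-(\nu+1)\psi\big)u_0$. Now define
\[
D_1=(1-x)\partial-\nu,\qquad
D_2=x(1-x)\partial+\gamma-\alpha-j-\theta+(1-x)\psi,
\]
and $\Lambda=\nu(\alpha+j+\theta-\gamma)=(\lambda-1)(\lambda-d+2)/4$. Comparing
coefficients gives
\[
\frac{1-x}{u_0}L(u_0w)=(D_2D_1-\Lambda)w,\qquad
\frac{1-x}{u_0}\tilde L(u_0w)=(D_1D_2-\Lambda)w.
\]
Both $D_1$ and $D_2$ preserve analyticity on $[0,1]$. If $\Lambda\neq0$ they map
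the two solution spaces injectively into each other. If $\Lambda=0$, the solution
of $D_2D_1w=0$ which is analytic at $0$ is $w=(1-x)^{-\nu}$, up to a factor. This
is constant if $\lambda=1$ and unbounded if $\lambda=d-2>1$.
\end{proof}

From now on the parameters are those in (\ref{eq:par}). For $n\geq0$ we write
$m=n+\alpha$, suppressing its dependence on $n$, and put
\[
P_n=m(2n+\gamma)+bm(m+\theta)-\kappa,\qquad c_n=\sqrt{a(n+1)(n+\gamma)},
\qquad c_{-1}=0.
\]
Let $\sigma=1$ for WM and $\sigma=-1$ for YM, so that
$(m+\sigma)(m+1-\sigma)=(m-j)(m+j+1)$. Our basic recurrence is
\begin{equation}\label{eq:U}
c_n(m+\sigma)U_{n+1}-P_nU_n+c_{n-1}(m-\sigma)U_{n-1}=0,\qquad n\geq0.
\end{equation}

We shall use Perron's theorem \cite[Chapter 8]{ela}. Suppose that the
coefficients of $y_{n+1}+p_ny_n+q_ny_{n-1}=0$ converge to $p$ and $q$, that
$q_n\neq0$, and that the roots of $z^2+pz+q$ have distinct moduli. Then each root
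is the limit of $y_{n+1}/y_n$ for some solution. We call a solution belonging to
the smaller root \emph{minimal}.

\begin{lemma}\label{lem:rec}
Every solution of (\ref{eq:U}) either decays or grows exponentially. A number
$\lambda\in\mathbf C$ is a reduced eigenvalue if and only if (\ref{eq:U}) has a
non-zero decaying solution.
\end{lemma}
\begin{proof}
The characteristic roots of (\ref{eq:U}) are $a^{\pm1/2}$, which gives the first
statement. Put $y=x/(x+b)$ and $u=(x+b)^{-\alpha}f(y)$. The equation for $f$ is
singular at $0$, $1/a$, $1$ and $\infty$, and $x=1$ corresponds to $y=1/a$. Under
this substitution $x\partial_x+\alpha$ becomes $(1-y)(y\partial_y+\alpha)$. It
follows that $b(1-y)^{-1}(x+b)^\alpha L$ sends $(x+b)^{-\alpha}y^n$ to
\[
n(n+\gamma-1)y^{n-1}-P_ny^n+a(m-j)(m+j+1)y^{n+1}.
\]
Thus $f=\sum_{n\geq0}f_ny^n$ is a solution exactly when, with $f_{-1}=0$,
\begin{equation}\label{eq:f}
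(n+1)(n+\gamma)f_{n+1}-P_nf_n+a(m-j-1)(m+j)f_{n-1}=0.
\end{equation}
The function $f$ continues analytically through $1/a$ if and only if its radius
of convergence is at least $1$. The characteristic roots of (\ref{eq:f}) are $1$
and $a$. So this happens if and only if $f_n$ is, for large $n$, a multiple
(possibly zero) of the minimal solution $\varphi_n$.

Choose $n_0$ so large that $\varphi_{n_0}\neq0$ and no off-diagonal coefficient
of (\ref{eq:U}) or (\ref{eq:f}) vanishes for $n\geq n_0$. Then $\lambda$ is a
reduced eigenvalue exactly when the finite system formed by rows $0,\dots,n_0$ of
(\ref{eq:f}), with $f_{n_0+1}=f_{n_0}\varphi_{n_0+1}/\varphi_{n_0}$, is singular.
The existence of a non-zero decaying solution of (\ref{eq:U}) is expressed in the
same way.

The two recurrences have the same diagonal entries and the same products of
opposite off-diagonal entries. Beyond $n_0$ they are related by $f_n=w_nU_n$, where
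\[
\frac{w_{n+1}}{w_n}=\frac{c_n(m+\sigma)}{(n+1)(n+\gamma)}\to\sqrt a.
\]
Hence their minimal solutions correspond, and the last diagonal entries of the two
finite systems agree as well. A tridiagonal determinant depends only on the
diagonal entries and on these products, so the two determinants are equal.
\end{proof}

It is convenient to attach to a sequence $U\in l^2$ the function
\begin{equation}\label{eq:gen}
g(z)=\sum_{n\geq0}(a^n\omega_n)^{1/2}U_nz^n,\qquad
\omega_n=\frac{\gamma(\gamma+1)\cdots(\gamma+n-1)}{n!}.
\end{equation}
It is holomorphic in the disc $|z|<a^{-1/2}$, which contains $1/a$. The operations
$U_n\mapsto c_nU_{n+1}$ and $U_n\mapsto c_{n-1}U_{n-1}$ become $g\mapsto g'$ and
$g\mapsto az(zg'+\gamma g)$.

\begin{lemma}\label{lem:simple}
The space of decaying solutions of (\ref{eq:U}) has dimension at most one.
\end{lemma}
\begin{proof}
If $U$ is such a solution then $g$ satisfies $z(1-z)(1-az)g''+h_1g'+h_0g=0$, where
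$h_0$ is a polynomial and
\[
h_1=\alpha+\sigma-(2+b+2a\alpha+\gamma+b\theta)z+a(2+\gamma+\alpha-\sigma)z^2.
\]
Suppose that there are two independent solutions. Their Wronskian $W$ is
holomorphic in the disc, so $W'/W=-h_1/\big(z(1-z)(1-az)\big)$ has integer residues
there. The residues at $0$ and $1/a$ are $-\alpha-\sigma$ and
$-\alpha-\theta-1+\sigma$. This is impossible because $\theta\notin\mathbf Z$.
\end{proof}

\section{The self-adjoint operators}\label{sec:sa}

In this section we rewrite (\ref{eq:U}) so that $\alpha$ enters linearly, at the
price of doubling the number of unknowns. We work in
$\mathcal H=l^2\oplus l^2=l^2(\mathbf N_0;\mathbf C^2)$ and denote multiplication
by $n$ by $N$. Operators are first defined on sequences of finite support and then
closed. Let
\[
(TU)_n=b^{-1}\big\{((2+b)n+\gamma)U_n-c_nU_{n+1}-c_{n-1}U_{n-1}\big\},
\qquad K^0=(T+\theta)\oplus N.
\]

\begin{lemma}\label{lem:T}
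The operator $T$ is self-adjoint and $T\geq N/6-2$. Its spectrum consists of the
simple eigenvalues $0,1,2,\dots$.
\end{lemma}
\begin{proof}
Self-adjointness follows from Carleman's criterion $\sum c_n^{-1}=\infty$. The
inequality
\[
2c_n|U_nU_{n+1}|\leq\tfrac32(n+\gamma)|U_n|^2+\tfrac23a(n+1)|U_{n+1}|^2
\]
gives $bT\geq(b/3-1/6)N-\gamma/2$. As $b\geq1$ and $\gamma\leq4b$, the lower bound
follows, and with it the compactness of the resolvent. The equation $TU=\mu U$
becomes $(1-z)(1-az)g'=(\gamma-b\mu-a\gamma z)g$, so that $g$ is a multiple of
\begin{equation}\label{eq:meixner}
(1-az)^\mu(1-z)^{-\mu-\gamma}.
\end{equation}
This comes from a sequence in $l^2$ exactly when $\mu\in\mathbf N_0$.
\end{proof}

If $V$ is bounded and symmetric then $K^0+V$ is self-adjoint with compact
resolvent, and the sequences of finite support form a core for it. For tridiagonal
$V$, every square-summable solution of the formal eigenvalue equation is therefore
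an eigenvector.

\begin{theorem}\label{thm:wm}
For WM let $\Delta=\sqrt{a/b}$ and
\[
K_d=\begin{pmatrix}T+\frac12&-\Delta\\-\Delta&N\end{pmatrix}.
\]
Then $\lambda$ is a reduced eigenvalue if and only if $-\alpha\in\spec(K_d)$. The
eigenvalues of $K_d$ are simple.
\end{theorem}
\begin{proof}
The equation $(K_d+\alpha)(U',U)=0$ says that $\Delta U'=(N+\alpha)U$ and
\[
(T+\theta+\alpha)(N+\alpha)U=\Delta^2U.
\]
After multiplication by $-b$ this is (\ref{eq:U}), since $\kappa=a$. Now apply
Lemmas \ref{lem:rec} and \ref{lem:simple}.
\end{proof}

The rest of this section concerns YM. Let $p_n^\pm$ be the values at $m=\pm1$ of
$P_n$, regarded as a polynomial in $m$ with $n$ fixed. Then
\[
p_n^+=2n-h_+,\quad p_n^-=-2n-h_-,\quad
h_+=\tfrac32(d+s)-3,\quad h_-=7+\tfrac12(d-3s).
\]
We have $h_+\geq3$ and $p_n^++p_n^-=2b-2\kappa$. Write elements of $\mathcal H$ as
$X=(A_n,B_n)_{n\geq0}$. Let $J$ be the symmetric matrix which multiplies $B_0$ by
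$h_+=-p_0^+$ and acts on each pair $(A_n,B_{n+1})$ by
\[
J_n=\begin{pmatrix}p_n^-&2c_n\\2c_n&-p_{n+1}^+\end{pmatrix}.
\]
Put $\delta_n=-\det J_n=4c_n^2+p_n^-p_{n+1}^+$. Let $R$ act on each pair
$(A_n,B_n)$ by
\[
R_n=\frac1b\Pi+\begin{pmatrix}\xi_n&0\\0&\eta_n\end{pmatrix},\qquad
\Pi=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},
\]
where $\xi_n=-p_{n+1}^+/\delta_n$, $\eta_0=1/h_+$ and
$\eta_n=-p_{n-1}^-/\delta_{n-1}$ for $n\geq1$. The next lemma is where the precise
form of the Yang--Mills profile matters.

\begin{lemma}\label{lem:pos}
For all $n\geq0$ the number $\delta_n$ is positive and $R_n$ is positive definite.
Put $\tau_n^2=(n+1)(n+d)/d$. Then, uniformly in $n$ and $d$,
\begin{equation}\label{eq:est}
\delta_n\asymp d^2\tau_n^2,\qquad bR_n=\Pi+O\big((n+1)^{-1}\big),\qquad
\det(bR_n)=O(\tau_n^{-2}).
\end{equation}
\end{lemma}
\begin{proof}
Using $3s^2=d(d-2)$ we find
\begin{gather*}
\delta_n=4bn^2+\big\{4a\gamma+4b+2(d+3s-10)\big\}n+\delta_0,\\
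\delta_0=4a\gamma+h_-(h_+-2)=\tfrac43d^2+\tfrac{101}6d+\tfrac12ds+30s-39.
\end{gather*}
For $d\geq3$ the three coefficients are positive and comparable to $d$, $d^2$ and
$d^2$. This proves the statements about $\delta_n$. Since $p_n^\pm=O(n+d)$ and
$h_+\asymp b\asymp d$, it also proves the second estimate in (\ref{eq:est}).

The matrix $R_0$ is positive definite because $\xi_0$ and $\eta_0$ are positive.
Let $n\geq1$. The first diagonal entry of $R_n$ is positive because
$2bp_{n+1}^+<4bn<\delta_n$. Moreover
\[
\det R_n=\frac{\xi_n+\eta_n}{2b}+\xi_n\eta_n=\frac{q_n}{b\,\delta_n\delta_{n-1}},
\]
where
\[
q_n=\kappa p_{n+1}^+p_{n-1}^--2c_{n-1}^2p_{n+1}^+-2c_n^2p_{n-1}^-.
\]
Expanding in $n$, and using $\kappa-a=d+1$, we obtain
\begin{gather*}
q_n=q_0+4b(d+1)\,n\big(n+\gamma+\tfrac32\big),\\
q_0=(h_--2)\big\{\kappa(h_+-2)+2a\gamma\big\}
=\tfrac12(10+d-3s)\big\{5ds+2s+\tfrac13(11d^2-14d-16)\big\}.
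\end{gather*}
Thus $q_n$ increases with $n$, and
\[
q_1=d^2\big(\tfrac23d-s\big)+(57d+40)s+\tfrac13(100d^2-124d-168).
\]
Each of these three terms is positive, since $s<d/\sqrt3$ and $d\geq3$. Hence $R_n$
is positive definite. Finally $q_n=O\big(d^2n(n+d)\big)$ for $n\geq1$, which gives
the third estimate in (\ref{eq:est}). For $n=0$ that estimate follows from the
second.
\end{proof}

We can now define, for YM,
\begin{equation}\label{eq:K}
K_d=N-R^{1/2}JR^{1/2}.
\end{equation}
We identify $\mathcal H$ with $l^2\oplus l^2$ using the basis
$e_\pm=(1,\pm1)/\sqrt2$ of $\mathbf C^2$, and label the blocks of an operator by
the signs $\pm$.

\begin{lemma}\label{lem:V}
We have $K_d=K^0+V_d$, where $V_d$ is symmetric and tridiagonal and
$\sup_{d\geq3}\|V_d\|<\infty$. The blocks $(V_d)_{++}$ and $(V_d)_{--}$ are compact.
\end{lemma}
\begin{proof}
The block $J_{++}$ has diagonal entries $(p_n^--p_n^+)/2=-(2n+\gamma+b\theta)$ and
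off-diagonal entries $c_n$. Since $\Pi$ is the projection onto $e_+$, it follows
that $N-b^{-1}\Pi J\Pi=K^0$. Write $(bR_n)^{1/2}=\Pi+Y_n$, so that
\[
V_d=-b^{-1}(YJ\Pi+\Pi JY+YJY).
\]
A positive definite $2\times2$ matrix $Q$ satisfies
\[
Q^{1/2}=\big(\mathrm{tr}\,Q+2\sqrt{\det Q}\big)^{-1/2}\big(Q+\sqrt{\det Q}\big).
\]
As $1\leq\tau_n\leq n+1$, we deduce from (\ref{eq:est}) that $Y_n=O(\tau_n^{-1})$
uniformly. The entries of $b^{-1}J$ in the $n$th block row are $O(\tau_n)$, and
$\tau_n\leq\tau_{n+1}\leq2\tau_n$. So the entries of $V_d$ are uniformly bounded.

Now fix $d$. Then $Y_n=O(n^{-1})$, and the entries of $YJY$ are $O(n^{-1})$. This
deals with $(V_d)_{--}$. Next, $b\xi_n=-1/(2n)+O(n^{-2})$ and
$b\eta_n=1/(2n)+O(n^{-2})$, so squaring $\Pi+Y_n$ gives
\[
(Y_n)_{++}=O(n^{-2}),\qquad (Y_n)_{+-}=-1/(2n)+O(n^{-2}).
\]
The block $J_{+-}$ is the sum of the constant $b-\kappa$ and an antisymmetric
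tridiagonal matrix with entries $\pm c_n$. The off-diagonal entries of
$J_{+-}Y_{-+}+Y_{+-}J_{-+}$ are therefore
$\pm c_n\{(Y_{n+1})_{+-}-(Y_n)_{+-}\}=O(n^{-1})$. Hence all the entries of
$(V_d)_{++}$ are $O(n^{-1})$.
\end{proof}

\begin{theorem}\label{thm:ym}
For YM, $\lambda$ is a reduced eigenvalue if and only if $-\alpha$ lies in the
spectrum of the self-adjoint operator (\ref{eq:K}). The eigenvalues of this
operator are simple.
\end{theorem}
\begin{proof}
Consider the system
\begin{equation}\label{eq:sys}
\begin{aligned}
(m+1)A_n&=p_n^-U_n+2c_nU_{n+1},\\
(m-1)B_n&=2c_{n-1}U_{n-1}-p_n^+U_n,\\
A_n+B_n&=2bU_n.
\end{aligned}
\end{equation}
Multiply the first equation by $m-1$ and the second by $m+1$, and add. Because
\[
2P_n=2b(m^2-1)+(m+1)p_n^+-(m-1)p_n^-,
\]
the result is (\ref{eq:U}). Conversely, a solution $U$ of (\ref{eq:U}) extends
uniquely to a solution of (\ref{eq:sys}). If $m\neq\pm1$, the first two equations
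define $A_n$ and $B_n$, and the third follows. If $m=\pm1$, one of the first two
equations coincides with row $n$ of (\ref{eq:U}), and the other two equations
determine $A_n$ and $B_n$.

Eliminating $U$ from (\ref{eq:sys}) gives
\[
(\alpha+M)X=b^{-1}J\Pi X,
\]
where $M$ multiplies $A_n$ by $n+1$ and $B_n$ by $n-1$. On the pair
$(A_n,B_{n+1})$ we have
\[
N=\begin{pmatrix}n&0\\0&n+1\end{pmatrix},\quad
M=\begin{pmatrix}n+1&0\\0&n\end{pmatrix},\quad
J_n^{-1}=\frac1{\delta_n}\begin{pmatrix}p_{n+1}^+&2c_n\\2c_n&-p_n^-\end{pmatrix}.
\]
So on this pair $NJ^{-1}-J^{-1}M$ is diagonal, with entries $\xi_n$ and
$\eta_{n+1}$. On $B_0$ it equals $\eta_0$. In other words
\[
J^{-1}M=NJ^{-1}-R+b^{-1}\Pi,
\]
and the equation for $X$ is equivalent to $(\alpha+N)J^{-1}X=RX$. Put
$X=JR^{1/2}Z$. Since $R$ commutes with $N$, the equation becomes $(K_d+\alpha)Z=0$.

We have constructed a linear bijection between the solutions $U$ of (\ref{eq:U})
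and the formal solutions $Z$. The blocks of $J^{\pm1}$ and $R^{\pm1/2}$ grow at
most polynomially in $n$. By the first statement of Lemma \ref{lem:rec},
$Z\in\mathcal H$ if and only if $U$ decays. Lemmas \ref{lem:rec}, \ref{lem:simple}
and \ref{lem:V} complete the proof.
\end{proof}

\section{Reality of the eigenvalues}

We now know that the reduced eigenvalues are real. To locate the largest one it
is enough to consider real $\lambda$, where a positivity argument applies.

\begin{lemma}\label{lem:gap}
No real $\lambda\geq-1/4$ is a reduced eigenvalue.
\end{lemma}
\begin{proof}
We have $\alpha\geq7/8$ for WM and $\alpha\geq19/8$ for YM. In both cases the
off-diagonal coefficients of (\ref{eq:U}) are positive. Put
$\pi_n=c_n^2(m-j)(m+j+1)$. After multiplication by a positive sequence of at most
polynomial growth, a real decaying solution becomes a solution of
\[
P_ny_n=\sqrt{\pi_n}\,y_{n+1}+\sqrt{\pi_{n-1}}\,y_{n-1}.
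\]
For any positive sequence $t_n$ we then have
\[
\sum P_ny_n^2=2\sum\sqrt{\pi_n}\,y_ny_{n+1}
\leq\sum\big(t_n+\pi_{n-1}/t_{n-1}\big)y_n^2,
\]
where $\pi_{-1}/t_{-1}$ means $0$. It suffices to choose $t_n$ so that
$r_n=P_n-t_n-\pi_{n-1}/t_{n-1}$ is positive for all $n$.

For WM take $t_n=(n+\gamma-1)m$. Then
\[
\frac{r_n}m=b\Big(\alpha+\frac12\Big)+1-a\Big\{\frac1m+\frac n{n+\gamma-2}\Big\}.
\]
Since $\gamma\geq7/2$, the expression in braces is at most $8/7$ for $n=0$ and at
most $1$ for $n\geq1$. Hence $r_n/m\geq13b/56-1/7>0$.

For YM take $t_n=(n+\gamma)(m-7/8)$. The inequality
$(m-2)(m+1)\leq(m-15/8)(m+7/8)$ gives $\pi_{n-1}/t_{n-1}\leq an(m+7/8)$, so
\[
r_n\geq bn\big(\alpha+\theta-\tfrac78\big)+b\alpha(\alpha+\theta)
-\big(\kappa-\tfrac78\gamma\big).
\]
The first term is non-negative and the second exceeds $2b$. Since $b>d-2$ and
$b\geq5/3$, we have $\kappa-\gamma<3b/2$ and $\gamma<3b$. Therefore
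$\kappa-7\gamma/8<15b/8$, and $r_n>0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\geq3$ and let $\mu_1(d)<\mu_2(d)<\cdots$ be the eigenvalues of $K_d$. The
eigenvalues of (\ref{eq:mode}) are precisely $\lambda_0=1$ and the real numbers
\begin{equation}\label{eq:lam}
\lambda_k(d)=\begin{cases}-2-2\mu_k(d)&\text{for WM},\\
-5-2\mu_k(d)&\text{for YM},\end{cases}\qquad k\geq1.
\end{equation}
Moreover $\lambda_1(d)<-1/4$, and $|\lambda_k(d)+k+\ell|\leq C$ for an absolute
constant $C$. For WM one may take $C=2\sqrt2$.
\end{theorem}
\begin{proof}
By Theorems \ref{thm:wm} and \ref{thm:ym} the numbers (\ref{eq:lam}) are the
reduced eigenvalues. By Lemma \ref{lem:gap} they are less than $-1/4$, and so
differ from $1$ and $d-2$. Lemma \ref{lem:darboux} now gives the list of
eigenvalues.

By Lemma \ref{lem:T}, the $k$th eigenvalue of $K^0$ is $(k-1)/2$ for WM. For YM it
is $-3/2$ if $k=1$ and $(k-3)/2$ if $k\geq2$. By the min-max principle it differs
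from $\mu_k(d)$ by at most $\|K_d-K^0\|$. This norm is $\Delta\leq\sqrt2$ for WM,
and is uniformly bounded for YM by Lemma \ref{lem:V}.
\end{proof}

\section{The limiting operator}

All the operators $K_d$ act on the same space, so we can let $d\to\infty$ in their
matrix entries. We write $V_d=K_d-K^0$ in both cases, and define
$(\mathbf aU)_n=\sqrt{n+1}\,U_{n+1}$.

\begin{lemma}\label{lem:lim}
The entries of $K_d$ converge as $d\to\infty$ to those of a self-adjoint operator
$K_\infty$, for which the sequences of finite support form a core. There is a
constant $C_0$ such that
\begin{equation}\label{eq:coer}
K_d+C_0\geq(N+1)/6\qquad(3\leq d\leq\infty).
\end{equation}
In particular $K_\infty$ has compact resolvent.
\end{lemma}
\begin{proof}
We have $\gamma/b\to\epsilon^2$, where $\epsilon^2=1/2$ for WM and
$\epsilon^2=3(2-\sqrt3)/2$ for YM. Hence $T$ converges entrywise to
\[
T_\infty=N+\epsilon^2-\epsilon(\mathbf a+\mathbf a^*),
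\]
which is essentially self-adjoint by Carleman's criterion. For WM, $\Delta\to1$.
For YM, the quantities $p_n^\pm/b$, $c_n/b$, $h_+/b$ and $\delta_n/b^2$ converge,
the last two to positive limits. So $bR$ and $J/b$ converge entrywise, and then so
does (\ref{eq:K}). In both cases the $V_d$ are uniformly bounded, so their
entrywise limit $V_\infty$ is bounded, and
$K_\infty=\big((T_\infty+\theta)\oplus N\big)+V_\infty$. The bound (\ref{eq:coer})
follows from Lemma \ref{lem:T} for finite $d$, and passes to the limit on the core.
\end{proof}

\begin{remark}
For WM the unitary displacement $\mathbf a\mapsto\mathbf a+\epsilon/2$, followed by
changes of sign, turns $K_\infty$ into $H+3/8$, where
\begin{equation}\label{eq:rabi}
H=\mathbf a^*\mathbf a+\frac1{\sqrt8}(\mathbf a+\mathbf a^*)\sigma_z
+\frac14\sigma_z+\sigma_x
\end{equation}
and $\sigma_x$, $\sigma_z$ are Pauli matrices. This is the Hamiltonian of an
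asymmetric quantum Rabi model.
\end{remark}

\section{Asymptotics of the eigenvalues}

We first let $d\to\infty$, following the scheme of \cite{dw}. Put
$G_d=(K_d+C_0)^{-1}$ for $3\leq d\leq\infty$.

\begin{lemma}\label{lem:hs}
$\|G_d-G_\infty\|_{\mathrm{HS}}\to0$ as $d\to\infty$.
\end{lemma}
\begin{proof}
If $X$ has finite support then
\[
(G_d-G_\infty)(K_\infty+C_0)X=G_d(K_\infty-K_d)X\to0.
\]
The vectors $(K_\infty+C_0)X$ are dense and $\|G_d\|\leq6$, so $G_d\to G_\infty$
strongly. Put $S=(N+1)^{-1/2}$, which has finite Schatten norm $\|S\|_4$. By
(\ref{eq:coer}) we have $0\leq G_d\leq6S^2$, so $G_d=S\Gamma_dS$ with
$\|\Gamma_d\|\leq6$. Let $Q_p$ be the projection onto the coordinates with
$n\leq p$. Then
\[
\|G_d-G_\infty\|_{\mathrm{HS}}\leq\|(G_d-G_\infty)Q_p\|_{\mathrm{HS}}
+12\|S\|_4\|S(1-Q_p)\|_4.
\]
The second term is small for large $p$. For fixed $p$ the first tends to zero,
since $Q_p$ has finite rank.
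\end{proof}

\begin{theorem}\label{thm:d}
For each $k\geq1$, $\lambda_k(d)$ converges as $d\to\infty$. The limit is given by
(\ref{eq:lam}) with $\mu_k(d)$ replaced by the $k$th eigenvalue of $K_\infty$,
counted with multiplicity. For WM it equals $-11/4-2E_k$, where
$E_1\leq E_2\leq\cdots$ are the eigenvalues of (\ref{eq:rabi}).
\end{theorem}
\begin{proof}
The $k$th largest eigenvalue of the positive compact operator $G_d$ is
$(\mu_k(d)+C_0)^{-1}$. By the min-max principle it differs from the corresponding
eigenvalue of $G_\infty$, which is positive, by at most $\|G_d-G_\infty\|$. Now
apply Lemma \ref{lem:hs}.
\end{proof}

For the remainder of the paper $d$ is fixed and finite. Let $\chi_k$ be a unit
eigenvector of $T$ with eigenvalue $k$.

\begin{lemma}\label{lem:overlap}
For each $p\in\mathbf Z$, $\chi_k(k+p)\to0$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Put $r=a^{-1/2}$ and $B(z)=(r-z)/(1-rz)$. By (\ref{eq:gen}) and (\ref{eq:meixner})
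we may take
\[
\sum_n\omega_n^{1/2}\chi_k(n)z^n
=\omega_k^{1/2}(1-r^2)^{\gamma/2}B(z)^k(1-rz)^{-\gamma}.
\]
This is the usual normalisation of the Meixner polynomials. To check it, multiply
the right-hand side by its value at $w$ and sum over $k$. The result is
$(1-zw)^{-\gamma}$, so $\sum_k\chi_k\otimes\chi_k=I$, and the orthogonal vectors
$\chi_k$ have norm one.

On the unit circle $B(\e^{it})\e^{-it}=\e^{i\Phi(t)}$, where $\Phi$ is real,
analytic and not constant. Since $\omega_k/\omega_{k+p}\to1$, Cauchy's formula
shows that $\chi_k(k+p)$ is a bounded multiple of
\[
\int_0^{2\pi}\e^{ik\Phi(t)}\e^{-ipt}(1-r\e^{it})^{-\gamma}\,\mathrm dt.
\]
As $\Phi'$ has finitely many zeros, this tends to zero by the Riemann--Lebesgue
lemma.
\end{proof}

The last proof is a variant of the approximate diagonalisation used for unbounded
Jacobi matrices by Janas and Naboko \cite{jn}.

\begin{theorem}\label{thm:k}
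For each $d\geq3$, $\lambda_k(d)+k+\ell\to0$ as $k\to\infty$.
\end{theorem}
\begin{proof}
Write $V=V_d$ and $V(t)=\e^{itK^0}V\e^{-itK^0}$. The eigenvalues of $K^0$ are
simple and lie in $\frac12\mathbf Z$. So $V(t)$ has period $4\pi$, and each of its
Fourier coefficients is a weighted shift in the eigenbasis of $K^0$. The weights
tend to zero. For the diagonal blocks of $V$ this holds because they are compact.
For the off-diagonal blocks, which are bounded and tridiagonal, it follows from
Lemma \ref{lem:overlap}. Thus every Fourier coefficient is compact. Trigonometric
polynomials are dense in $L^1(0,4\pi)$, so the strong integrals
\[
W_0=\frac1{4\pi}\int_0^{4\pi}V(t)\,\mathrm dt,\qquad
W_1=\frac1{4\pi}\int_0^{4\pi}tV(t)\,\mathrm dt
\]
are compact self-adjoint operators. For $\psi$ in the domain of $K^0$ we have
\[
\frac{\mathrm d}{\mathrm dt}\ip{V(t)\psi}{\psi}
=-2\,\mathrm{Im}\ip{V(t)\psi}{K^0\psi}.
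\]
Integrate this against $t/4\pi$. If $\psi$ is an eigenvector of $K^0+\tau V$, where
$\tau$ is real, we obtain
\begin{equation}\label{eq:virial}
\ip{V\psi}{\psi}=\ip{W_0\psi}{\psi}+2\tau\,\mathrm{Im}\ip{W_1\psi}{V\psi}.
\end{equation}

Let $\nu_k(\tau)$ be the $k$th eigenvalue of $K^0+\tau V$. By analytic perturbation
theory \cite[Chapter VII]{kato} it is continuous and piecewise analytic on $[0,1]$.
Apart from finitely many $\tau$, we have $\nu_k'(\tau)=\ip{V\psi_k}{\psi_k}$ for a
corresponding unit eigenvector $\psi_k$. For fixed $\tau$ these vectors tend weakly
to zero as $k\to\infty$. So (\ref{eq:virial}) shows that $\nu_k'(\tau)\to0$ for
almost every $\tau$. Since $|\nu_k'|\leq\|V\|$, dominated convergence gives
$\nu_k(1)-\nu_k(0)\to0$. Here $\nu_k(1)=\mu_k(d)$, and $\nu_k(0)$ was listed in the
proof of Theorem \ref{thm:main}. The result follows from (\ref{eq:lam}).
\end{proof}

\begin{thebibliography}{99}

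\bibitem{bb} P. Biernat and P. Bizo\'n, Generic self-similar blowup for equivariant
wave maps and Yang--Mills fields in higher dimensions, \emph{Comm. Math. Phys.}
338 (2015); arXiv:1409.8214.

\bibitem{bbm} P. Biernat, P. Bizo\'n and M. Maliborski, Threshold for blowup for
equivariant wave maps in higher dimensions, \emph{Nonlinearity} 30 (2017);
arXiv:1608.07707.

\bibitem{biz02} P. Bizo\'n, Formation of singularities in Yang--Mills equations,
\emph{Acta Phys. Polon. B} 33 (2002), 1893.

\bibitem{biz05} P. Bizo\'n, An unusual eigenvalue problem, \emph{Acta Phys. Polon.
B} 36 (2005), 5--15.

\bibitem{biz26} P. Bizo\'n, An exact unstable mode of self-similar Yang--Mills
solutions in $5+1$ dimensions, arXiv:2611.04861.

\bibitem{bc} P. Bizo\'n and T. Chmaj, On convergence towards a self-similar solution
for a nonlinear wave equation -- a case study, arXiv:math-ph/0412038.

\bibitem{cdg} O. Costin, R. Donninger and I. Glogi\'c, Mode stability of
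self-similar wave maps in higher dimensions, \emph{Comm. Math. Phys.} 351 (2017);
arXiv:1604.00303.

\bibitem{cdgh} O. Costin, R. Donninger, I. Glogi\'c and M. Huang, On the stability
of self-similar solutions to nonlinear wave equations, \emph{Comm. Math. Phys.}
343 (2016).

\bibitem{cdx} O. Costin, R. Donninger and X. Xia, A proof for the mode stability of
a self-similar wave map, \emph{Nonlinearity} 29 (2016); arXiv:1411.2947.

\bibitem{dw} E. B. Davies and J. Weir, Convergence of eigenvalues for a highly
non-self-adjoint differential operator, \emph{Bull. London Math. Soc.} 42 (2010).

\bibitem{don} R. Donninger, Spectral theory and self-similar blowup in wave
equations, arXiv:2310.12016.

\bibitem{dm} R. Donninger and F. Moscatelli, Mode stability of self-similar wave
maps without symmetry in higher dimensions, arXiv:2601.19515.

\bibitem{dsa} R. Donninger, B. Sch\"orkhuber and P. C. Aichelburg, On stable
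self-similar blow up for equivariant wave maps: the linearized problem,
\emph{Ann. Henri Poincar\'e} 13 (2012), 103.

\bibitem{ela} S. Elaydi, \emph{An Introduction to Difference Equations}, third
edition, Springer, 2005.

\bibitem{glo} I. Glogi\'c, Stable blowup for the supercritical hyperbolic
Yang--Mills equations, \emph{Adv. Math.} 408 (2022).

\bibitem{jn} J. Janas and S. Naboko, Infinite Jacobi matrices with unbounded
entries: asymptotics of eigenvalues and the transformation operator approach,
\emph{SIAM J. Math. Anal.} 36 (2004).

\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, second
edition, Springer, 1976.

\bibitem{nak} R. Nakahama, Equivalence between non-commutative harmonic oscillators
and two-photon quantum Rabi models, arXiv:2405.19814.

\bibitem{och} H. Ochiai, Non-commutative harmonic oscillators and Fuchsian ordinary
differential operators, \emph{Comm. Math. Phys.} 217 (2001).

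\bibitem{rbw} C. Reyes-Bustos and M. Wakayama, Covering models of the asymmetric
quantum Rabi model: $\eta$-shifted non-commutative harmonic oscillators,
arXiv:2209.14665.

\bibitem{ts} N. Turok and D. Spergel, Global texture and the microwave background,
\emph{Phys. Rev. Lett.} 64 (1990), 2736.

\bibitem{weir} J. Weir, Correspondence of the eigenvalues of a non-self-adjoint
operator to those of a self-adjoint operator, \emph{Mathematika} 56 (2010).

\bibitem{wkd} M. Weissenbacher, H. Koch and R. Donninger, Mode stability of blow-up
for wave maps in the absence of symmetry, arXiv:2503.02632.

\end{thebibliography}
\end{document}
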